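# First-Order Wasserstein Bias of Mirror Langevin Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror Langevin Monte Carlo samples from a density on a convex domain by taking Gaussian steps whose covariance follows a Hessian metric. Zhang, Peyré, Fadili and Pereyra bounded its Wasserstein error by a quantity that does not vanish with the step size $h$. Li, Tao, Vempala and Wibisono lowered this bound to order $\sqrt{ph}$ in dimension $p$. We determine the true order. Under the same assumptions, and for $h$ below a threshold of order $1/(p\log p)$, the bias is $O(h\sqrt p)$, and our estimate is matched by a lower bound for every admissible target and entropy. The iteration complexity drops from $\widetilde O(p/\varepsilon^2)$ to $\widetilde O(p+\sqrt p/\varepsilon)$. No uniform ellipticity or higher smoothness is required. The proof rests on a discrete Bochner inequality for the transition kernel. This inequality also gives an affine-invariant guarantee in total variation under ordinary self-concordance, relative smoothness and relative strong convexity.

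**Keywords.** *Mirror Langevin algorithm, Hessian manifold, asymptotic bias, self-concordance, Bochner inequality.*

## 1. Introduction

### 1.1. Problem and setting

Let $d\pi=e^{-f(x)}dx$ be a probability distribution on an open convex set $\mathcal X\subset\mathbb R^p$, with $f\in C^2(\mathcal X)$. The geometry of $\mathcal X$ is given by an entropy $\phi\in C^3(\mathcal X)$ of Legendre type, with $D^2\phi\succ0$ and conjugate $\phi^*$.

**Discrete scheme.** The Hessian Riemannian Langevin Monte Carlo (HRLMC) algorithm of Zhang et al. (2020), also known as the mirror Langevin algorithm, is
$$
X_{n+1}=\nabla\phi^*\Big(\nabla\phi(X_n)-h\nabla f(X_n)+\sqrt{2h\,D^2\phi(X_n)}\;\xi_{n+1}\Big),\tag{1}
$$
with independent standard Gaussian vectors $\xi_n$. We write $\mu_n$ for the law of $X_n$. A nondegenerate Gaussian has full support, so (1) is well defined exactly when $\nabla\phi(\mathcal X)=\mathbb R^p$. We assume this throughout, as do Li et al. (2022). It holds whenever $\mathcal X$ is bounded.

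We work in the dual variable $y=\nabla\phi(x)$ and set
$$
g(y)=\nabla f(x),\qquad H(y)=D^2\phi(x),\qquad A=H^{1/2},\qquad \nu=(\nabla\phi)_\#\pi .
$$
In this variable the transition kernel of (1) is $Q=Q_h$, where
$$
Q_tw(y)=\mathbb E\,w\big(y-tg(y)+\sqrt{2t}\,A(y)\xi\big).
$$

**Continuous flow.** The kernel $Q$ is the Euler step for $dY_t=-g(Y_t)dt+\sqrt2A(Y_t)dB_t$, which is reversible with respect to $\nu$. The noise is multiplicative, so driving the scheme and the flow by the same Brownian motion generally leaves an error of order $\sqrt h$. We compare the laws directly instead.

### 1.2. Previous work

**Wasserstein bounds for HRLMC.** Zhang et al. (2020, Theorem 3.1) work under five assumptions (A1)–(A5) and a condition $\tilde\kappa^2<2m$, where $\tilde\kappa\ge\kappa$. The constants $\kappa$, $m$ and $R$ are recalled in Section 2.1. As $h\to0$, their bound on the bias tends to $2\kappa\sqrt{pR}/(2m-\tilde\kappa^2)$, and they conjectured that such a residual error is unavoidable.

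Li et al. (2022) disproved this. Under (A1), (A3), (A4) and $\kappa^2<2m$, they obtained a bias $O(\sqrt{ph})$, which is to our knowledge the best bound so far. They asked whether a smaller bias can be achieved, possibly with another discretization. They also asked for an analysis of (1) under ordinary self-concordance.

**Guarantees under self-concordance.** Chewi et al. (2020) proved that the continuous flow converges under a mirror Poincaré inequality. For the scheme (1), the bound of Jiang (2021) has a bias that does not vanish. Arbitrary accuracy has been reached by changing the algorithm. Ahn and Chewi (2021) and Chen et al. (2026) assume exact simulation of the mirror Brownian motion, and Srinivasan et al. (2024) add a Metropolis filter.

**First-order bias for other Euler schemes.** For $\phi=|x|^2/2$, Pedrotti and Whalley (2026) proved the bound $6hM\sqrt{p/m}$ for $h\le1/M$, assuming only that $f$ is $m$-strongly convex and $M$-smooth. They combine a synchronous coupling with a Poisson corrector, which relies on the noise being additive. Also for additive noise, Xin and Zhang (2026) control a stationary residual through a Poisson equation and the integrated Bochner formula.

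For multiplicative noise, rates close to order one are known for uniformly elliptic diffusions with smoother coefficients (Alfonsi et al., 2015; Pagès and Panloup, 2023). The use of a Poisson equation to estimate stationary errors is classical (Mattingly et al., 2010).

### 1.3. Contributions

Theorem 2.2 shows that the bias of the unmodified scheme (1) has order exactly $h\sqrt S$, where $S=\mathbb E_\pi\operatorname{Tr}D^2\phi\le pR$. The constants on both sides are dimension-free. Theorem 2.3 answers the self-concordance question of Li et al. in total variation. Both upper bounds come from a discrete Bochner inequality, Proposition 3.2.

One restriction remains. In the worst case, the Wasserstein upper bound needs $h$ to be at most of order $1/(p\log p)$. We remove this dependence on $p$ for product problems, but not in general.

Section 2 states the results and Section 3 proves Theorem 2.2. The appendices contain the consequences of the assumptions, the proof of the Bochner inequality, and the proof of Theorem 2.3.

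**Notations.** The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the Frobenius norm of a matrix or tensor, and $\|\cdot\|_2$ is the spectral norm. The norm and scalar product of $L^2(\nu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle_\nu$. We write $\mu(u)=\int u\,d\mu$, and $\partial_v$ for the derivative in $y$ along $v$. The constants $c$, $C$ and those implicit in $\lesssim$ are universal.

## 2. Main contributions

### 2.1. Assumptions on $\phi$ and $f$

**Conditions in the dual variable.** We keep the labels of Zhang et al. (2020). For some $\kappa\ge0$ and $0<m\le M$, and all $y,y'\in\mathbb R^p$,
$$
\sqrt2\,|A(y)-A(y')|\le\kappa|y-y'|,\tag{A1}
$$
$$
\langle g(y)-g(y'),y-y'\rangle\ge m|y-y'|^2,\tag{A3}
$$
$$
|g(y)-g(y')|\le M|y-y'|.\tag{A4}
$$
We do not assume their moment condition (A2), which says that $R=\mathbb E_\pi\|D^2\phi\|_2$ is finite, or their commutator bound (A5). Put
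$$
\lambda=m-\kappa^2/2,\qquad S=\mathbb E_\pi\operatorname{Tr}D^2\phi=\|A\|^2\le pR .
$$

**Affine-invariant conditions.** Define a symmetric 3-tensor and a symmetric matrix by
$$
T=D^3\phi(x)\big[A^{-1}\cdot,A^{-1}\cdot,A^{-1}\cdot\big],\qquad G=A^{-1}D^2f(x)A^{-1}.
$$
The second set of conditions is
$$
\gamma:=\sup|T|<\infty,\tag{B1}
$$
$$
0\preceq D^2f\preceq M\,D^2\phi,\tag{B2}
$$
$$
m\operatorname{Var}_\nu(v)\le\|A\nabla v\|^2\quad\text{for all }v\in C^1_c(\mathbb R^p).\tag{B3}
$$
Condition (B1) is ordinary self-concordance: the usual normalization $|T[v,v,v]|\le2|v|^3$ gives $\gamma\le2p$. Condition (B3) is the mirror Poincaré inequality, written in the dual variable. By the Brascamp–Lieb inequality, it holds whenever $D^2f\succeq mD^2\phi$.

The next lemma, proved in Appendix A, shows that the first set of conditions implies the second.

**Lemma 2.1.** *Under (A1), (A3) and (A4), one has $\gamma\le\kappa\sqrt{2p}$ and $mD^2\phi\preceq D^2f\preceq MD^2\phi$, and $g$ has a unique zero $y^*$. If also $\lambda>0$, then $\nu$ has a finite second moment and*
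$$
S=\int\langle g(y),y-y^*\rangle\,d\nu\le\|g\|^2/m<\infty.\tag{2}
$$

### 2.2. Wasserstein distance

Errors are measured in the distance introduced by Zhang et al. (2020),
$$
W_{2,\phi}(\mu,\mu')=W_2\big((\nabla\phi)_\#\mu,(\nabla\phi)_\#\mu'\big),
$$
where $W_2$ is the Euclidean Wasserstein distance. We write $\mathcal P_2$ for the set of laws on $\mathbb R^p$ with a finite second moment.

### 2.3. Statement of the main results

The small parameter in both theorems is
$$
\eta=\gamma\sqrt h+Mh\sqrt p .
$$
Under (A1), it is at most $\kappa\sqrt{2ph}+Mh\sqrt p$.

**Theorem 2.2 (Exact order of the bias).** *Assume (A1), (A3), (A4) and $\kappa^2<2m$, and let $0<h\le\lambda/M^2$. Then (1) has a unique invariant law $\pi_h$ at finite $W_{2,\phi}$-distance from $\pi$, and the following hold.*

*(i) The bias satisfies*
$$
W_{2,\phi}(\pi_h,\pi)\ge\frac{m^{3/2}}{28M}\,h\sqrt S .
$$

*(ii) There are universal constants $c,C>0$ such that, if*
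$$
\eta^2\log\frac{e}{Mh}\le c,\tag{3}
$$
*then for every $\mu_0$ and every $n\ge0$,*
$$
W_{2,\phi}(\mu_n,\pi)\le\Big(1-\frac{\lambda h}2\Big)^nW_{2,\phi}(\mu_0,\pi)+C\,\frac{M\sqrt{m+\eta M}}{\lambda}\,h\sqrt S.\tag{4}
$$
*The last term also bounds $W_{2,\phi}(\pi_h,\pi)$.*

For $\phi=|x|^2/2$ and small $h$, the last term of (4) has order $hM\sqrt{p/m}$. This agrees with the bound of Pedrotti and Whalley (2026), which holds in that case for a wider range of steps.

**Iteration complexity bounds.** Regard $m,M,\kappa,R$ as fixed. Condition (3) then holds for all $h$ up to a constant multiple of $1/(p\log(ep))$. Accuracy $\varepsilon$ is therefore reached after
$$
O\Big(\Big(p\log(ep)+\frac{\sqrt p}{\varepsilon}\Big)\log\Big(2+\frac{W_{2,\phi}(\mu_0,\pi)}{\varepsilon}\Big)\Big)
$$
iterations.

| | Bias for small $h$ | Iterations for accuracy $\varepsilon$ |
|---|---|---|
| Zhang et al. (2020) | $O(\kappa\sqrt p+\sqrt{ph})$ | no guarantee for small $\varepsilon$ if $\kappa>0$ |
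| Li et al. (2022) | $O(\sqrt{ph})$ | $\widetilde O(p/\varepsilon^2)$ |
| Theorem 2.2 | $\Theta(h\sqrt S)$, with $S\le pR$ | $\widetilde O(p+\sqrt p/\varepsilon)$ |

The second theorem needs no relation between $m$ and the self-concordance constant.

**Theorem 2.3 (Ordinary self-concordance).** *There are universal constants $c,c_1,C>0$ with the following property. Assume (B1)–(B3) with $m>0$ and $M\ge0$. Suppose that $\eta\le c$, $mh\le1$ and $M^2h\le cm$, and put $\tau=e^{-c_1/\eta^2}$. Then for every $n\ge0$,*
$$
\|\mu_n-\pi\|_{\rm TV}\le C\eta\,(1+n\tau)+C\,\frac{\sqrt{\chi^2(\mu_0\,|\,\pi)}}{mh}\,\big(e^{-mhn/8}+\tau\big).\tag{5}
$$

This bound is not uniform in $n$, but the term $n\tau$ is harmless up to the horizon $e^{c_1/\eta^2}$. If $\chi^2(\mu_0|\pi)$ is bounded, accuracy $\varepsilon$ is reached after
$$
\widetilde O\Big(1+\frac{\gamma^2}{m\varepsilon^2}+\frac{M\sqrt p}{m\varepsilon}+\frac{M^2}{m^2}\Big)
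$$
iterations. Every quantity here is affine-invariant.

### 2.4. Examples

1. **The cube.** On $(0,1)^p$, the entropy $\phi=-\sum_i\log(x_i(1-x_i))$ satisfies (A1) with $\kappa=\sqrt2$, and $D^2\phi\succeq8I$. Let $f=a\phi+f_0$ with $\|D^2f_0\|_2\le L$. Then Theorem 2.2 applies with $m=a-L/8$ and $M=a+L/8$, provided $m>1$.

2. **The threshold $\kappa^2<2m$.** In the first example, take $f_0$ constant and $0<a\le1$, so that $\kappa^2\ge2m$. Then $\nu$ has no second moment, whereas the dual iterates from a deterministic start have one. Thus $W_{2,\phi}(\mu_n,\pi)=\infty$ for all $n$ and $h$, and the threshold in Theorem 2.2 cannot be relaxed.

3. **Products.** Suppose that $f$ and $\phi$ are sums over the same disjoint blocks of at most $p_0$ coordinates. Then $\pi$ and $\pi_h$ are products, and both $W_{2,\phi}^2(\pi_h,\pi)$ and $S$ add over the blocks. Hence Theorem 2.2 holds with $\eta=\kappa\sqrt{2p_0h}+Mh\sqrt{p_0}$, and the restriction on $h$ no longer depends on $p$.

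4. **Polytopes.** For the logarithmic barrier of a bounded polytope, $T=-2\sum_iv_i^{\otimes3}$ for vectors satisfying $\sum_iv_iv_i^\top=I$. Since $|v_i|\le1$,
$$
|T|^2=4\sum_{i,j}\langle v_i,v_j\rangle^3\le4\sum_{i,j}\langle v_i,v_j\rangle^2=4p .
$$
So (B1) holds with $\gamma\le2\sqrt p$ for every such polytope, although $\kappa$ can be arbitrarily large (Li et al., 2022).

5. **Newton–Langevin.** For $\phi=f$, conditions (B2) and (B3) hold with $m=M=1$. In the setting of Section 1.1, Theorem 2.3 then requires only that $f$ be self-concordant.

## 3. Proof of the Main Result

### 3.1. Hermite coefficients of one step

In Sections 3.1 and 3.2 we assume only (B1) and (B2). The chain rule gives, for $v\in\mathbb R^p$,
$$
\partial_{Av}\,g=AGv,\qquad \partial_{Av}H=A\,T[v]\,A.\tag{6}
$$
For a $C^1$ vector field $F$, put $\operatorname{div}F=\operatorname{Tr}(DF\,H)-\langle g,F\rangle$. In the variable $x$, this is $e^f\sum_i\partial_{x_i}(e^{-f}F_i)$. Therefore
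$$
\int v\operatorname{div}F\,d\nu=-\int\langle A\nabla v,AF\rangle\,d\nu,\qquad v\in C^1_c(\mathbb R^p).\tag{7}
$$
Boundary terms will be handled with the following cutoffs, constructed in Appendix A.

**Lemma 3.1.** *There are functions $\zeta_\ell\in C^1_c(\mathbb R^p;[0,1])$ such that $\zeta_\ell\to1$ pointwise and $\sup|A\nabla\zeta_\ell|\to0$.*

Let $w$ be continuous with polynomial growth. It may be vector-valued, in which case operations act on each component and squared norms are summed. The function $W(z,\Sigma)=\mathbb E\,w(z+\Sigma^{1/2}\xi)$ is smooth for $\Sigma\succ0$ and satisfies $\partial_\Sigma W=\frac12D_z^2W$. For $t>0$ and $k\ge0$, define
$$
\Theta^k_t(y)=D^k_zW\big(y-tg(y),2tH(y)\big),\qquad\theta^k_t=A^{\otimes k}\Theta^k_t,\qquad a_k(t)^2=\frac{(2t)^k}{k!}\|\theta^k_t\|^2 .
$$
These tensors are symmetric, and $\theta^0_t=Q_tw$. The tensor $(2t)^{k/2}\theta^k_t(y)$ is the $k$-th Hermite coefficient of $\xi\mapsto w(y-tg+\sqrt{2t}A\xi)$. Parseval's identity gives
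$$
\sum_{k\ge0}\frac{(2t)^k}{k!}|\theta^k_t|^2=Q_t|w|^2,\qquad\sum_{k\ge0}a_k(t)^2=\nu Q_t(|w|^2).\tag{8}
$$

Differentiating the definition of $\Theta^k_t$, with brackets denoting contraction,
$$
\partial_v\Theta^k_t=\Theta^{k+1}_t[v-t\,\partial_vg]+t\,\Theta^{k+2}_t[\partial_vH],\qquad
\partial_t\Theta^k_t=-\Theta^{k+1}_t[g]+\Theta^{k+2}_t[H].
$$
With (6), and with $\operatorname{div}$ acting on the last index, these identities become
$$
A^{\otimes(k+1)}D\Theta^k_t=\theta^{k+1}_t+U^k_t,\qquad
A^{\otimes k}\big(\partial_t\Theta^k_t-\operatorname{div}\Theta^{k+1}_t\big)=Z^k_t.\tag{9}
$$
Here, for a $k$-tuple of indices $I$,
$$
\begin{aligned}
(U^k_t)_{Ii}&=t\sum_{j,l}T_{ijl}(\theta^{k+2}_t)_{Ijl}-t\sum_jG_{ij}(\theta^{k+1}_t)_{Ij},\\
(Z^k_t)_I&=-\sum_i(U^{k+1}_t)_{Iii}=t\sum_{i,j}G_{ij}(\theta^{k+2}_t)_{Iij}-t\sum_{i,j,l}T_{ijl}(\theta^{k+3}_t)_{Iijl}.
\end{aligned}\tag{10}
$$
The remainders involve $T$ and $G$ only at the starting point of the step. This is why no further smoothness is needed.

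For $k=0$, (7) and (9) give
$$
\frac d{dt}\langle v,Q_tw\rangle_\nu=-\langle A\nabla v,\theta^1_t\rangle_\nu+\langle v,Z^0_t\rangle_\nu,\qquad v\in C^1_c(\mathbb R^p).\tag{11}
$$

### 3.2. Discrete Bochner type inequality

For the generator $Lw=\operatorname{div}\nabla w$ of the continuous flow, the integrated Bochner formula gives $\|A\,D^2w\,A\|\le\|Lw\|$. The next proposition replaces $L$ by $I-Q$, although $Q$ does not preserve $\nu$.

**Proposition 3.2 (Discrete Bochner inequality).** *There are universal constants $\eta_0,c_1\in(0,1)$ with the following property. Assume (B1), (B2) and $\eta\le\eta_0$. Let $w$ be continuous with polynomial growth, and suppose that $\nu Q_t(|w|^2)\le B^2$ for $0\le t\le h$. Put*
$$
r=w-Qw,\qquad\tau=e^{-c_1/\eta^2},\qquad\beta=\|r\|+\tau B .
$$
*Then*
$$
\int_0^h\big(a_2^2+a_3^2\big)\frac{dt}t\lesssim\beta^2,\tag{12}
$$
$$
a_1(h)^2+\int_0^ha_1^2\,\frac{dt}t\lesssim\max\{\langle Qw,r\rangle_\nu,0\}+\eta\beta\|w\|+\beta^2.\tag{13}
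$$

The proof is in Appendix B. It applies the Bochner formula to the vector field $\int\Theta^1_t\,dt$. The resulting errors involve higher Hermite coefficients, which are controlled together by a system of differential inequalities. The factor $\tau$ comes from the coefficients of degree beyond order $\eta^{-2}$.

### 3.3. Proof of Theorem 2.2

We now assume the hypotheses of Theorem 2.2, and begin with two lemmas. The first is a form of the comparison between $W_2^2$ and the second Zolotarev distance (see Bołbotowski and Bouchitté, 2025). We include a proof because we also need a bound on the gradient of the test function.

**Lemma 3.3.** *For $\mu,\mu'\in\mathcal P_2$, there is a function $u\in C^1(\mathbb R^p)$ with $2$-Lipschitz gradient such that $\mu'(u)-\mu(u)\ge\frac12W_2^2(\mu,\mu')$ and*
$$
\|\nabla u\|_{L^2(\sigma)}\le2W_2(\mu,\mu')+2W_2(\mu',\sigma)\quad\text{for all }\sigma\in\mathcal P_2 .
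$$

*Proof.* Let $(Y,Y')$ be an optimal coupling. There is a proper closed convex function $\varphi$ with $Y'\in\partial\varphi(Y)$ almost surely (Villani, 2003, Theorem 2.12). Set
$$
u(z)=\min_y\big\{\varphi(y)+\tfrac12|2z-y|^2\big\}-|z|^2 .
$$
Then $\nabla u(z)=(I-2\operatorname{prox}_\varphi)(2z)$. This is $2$-Lipschitz because $I-2\operatorname{prox}_\varphi$ is nonexpansive.

At the midpoint $\bar Y=(Y+Y')/2$, we have $\operatorname{prox}_\varphi(2\bar Y)=Y$, so $\nabla u(\bar Y)=Y'-Y$. Taylor expansion at $\bar Y$ gives
$$
u(Y')-u(Y)\ge\tfrac12|Y'-Y|^2,\qquad|\nabla u(Y')|\le2|Y'-Y| .
$$
Take expectations, and pass from $\mu'$ to $\sigma$ using the Lipschitz bound. ∎

**Lemma 3.4 (Error of one step).** *Let $\psi\in C^1(\mathbb R^p)$, and suppose that $V=\nabla\psi$ has at most linear growth. Let $a_k$ be the coefficients of $V$. Then for $0<s\le h$,*
$$
|\nu(Q_s\psi-\psi)|\le\sqrt S\int_0^s\big(M\sqrt t\,a_1(t)+\kappa\,a_2(t)\big)dt.\tag{14}
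$$

*Proof.* Write $\Theta,\theta,Z$ for the tensors of $\psi$, and $\tilde\theta$ for those of $V$. The field $\theta^1_t=AQ_tV$ grows at most quadratically, uniformly in $t\le h$. We may therefore take $v=\zeta_\ell$ in (11), integrate in $t$, and let $\ell\to\infty$. This bounds the left side of (14) by $\int_0^s\nu(|Z^0_t|)\,dt$.

The first contraction in $Z^0_t$ satisfies
$$
|\langle G,\theta^2_t\rangle|=|\langle AG,\Theta^2_tA\rangle|\le M|A|\,|\tilde\theta^1_t| .
$$
For the second, let $(e_i)$ be the canonical basis. By (6), $H=A^2$ and the symmetry of $\Theta^3_t$,
$$
\langle T,\theta^3_t\rangle=\sum_i\big\langle\partial_{Ae_i}H,\Theta^3_t[Ae_i]\big\rangle=2\sum_i\big\langle\partial_{Ae_i}A,\Theta^3_t[Ae_i]\,A\big\rangle .
$$
By (A1), $\sum_i|\partial_{Ae_i}A|^2\le\kappa^2|A|^2/2$. Also $\sum_i|\Theta^3_t[Ae_i]A|^2=|\tilde\theta^2_t|^2$. Hence
$$
|Z^0_t|\le t|A|\big(M|\tilde\theta^1_t|+\sqrt2\,\kappa|\tilde\theta^2_t|\big).
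$$
The Cauchy–Schwarz inequality now gives (14), since $\|\tilde\theta^1_t\|=a_1/\sqrt{2t}$ and $\|\tilde\theta^2_t\|=a_2/(\sqrt2\,t)$. ∎

**Proof of Theorem 2.2.** We repeatedly use $\kappa^2\le2m$ and $M^2h\le\lambda\le m\le M$.

**1. Contraction.** Take one step from $y$ and from $y'$ with the same $\xi$. By (A1), (A3) and (A4), the mean squared distance becomes at most
$$
(1-2mh+M^2h^2+\kappa^2h)|y-y'|^2\le\rho^2|y-y'|^2,\qquad\rho=1-\lambda h/2 .
$$
So $Q$ is a $\rho$-contraction of the complete space $(\mathcal P_2,W_2)$. It has a unique fixed point $\nu_h$, which defines $\pi_h$. With $b=W_2(\nu_h,\nu)$, the triangle inequality gives
$$
W_{2,\phi}(\mu_n,\pi)\le\rho^nW_{2,\phi}(\mu_0,\pi)+2b .
$$
It remains to estimate $b$.

If $v\in C^1$ has a gradient of linear growth, then so does $Qv$. The chain rule, the Cauchy–Schwarz inequality and the infinitesimal form of the contraction give
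$$
|\nabla Qv|^2\le\rho^2\,Q|\nabla v|^2.\tag{15}
$$

**2. One step from $\nu$.** Let $\omega=\sup_{t\le h}W_2(\nu Q_t,\nu)$, which is finite. For $s\le h$, apply Lemma 3.3 to the pair $(\nu Q_s,\nu)$. The resulting function satisfies $\|\nabla u\|_{L^2(\nu Q_t)}\le4\omega$ for all $t\le h$. By (8) and (14),
$$
\tfrac12W_2^2(\nu Q_s,\nu)\le4\omega h\sqrt S\,(M\sqrt h+\kappa).
$$
Taking the supremum over $s$ yields
$$
\omega\le20\,h\sqrt{mS}.\tag{16}
$$

**3. A discrete Poisson equation.** Assume (3), with $c$ small enough that $\eta\le\eta_0$ and $\tau\le Mh$. Let $u$ now be given by Lemma 3.3 for the pair $(\nu,\nu_h)$. Fix $n\ge1$ and put
$$
\psi=h\sum_{j<n}Q^ju,\qquad V=\nabla\psi,\qquad B=\frac{2(4b+2\omega)}{\lambda}.
$$
For $0\le t\le h$, the contraction gives $W_2(\nu Q_tQ^j,\nu_h)\le b+\omega$. By (15) and Lemma 3.3,
$$
\|\nabla Q^ju\|_{L^2(\nu Q_t)}\le\rho^j(4b+2\omega)=\rho^j\lambda B/2 .
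$$
Summing over $j$ shows that $\|V\|_{L^2(\nu Q_t)}\le B$. Thus Proposition 3.2 applies to $w=V$. Denote the left side of (13) by $\alpha^2$, which is finite.

We have $\psi-Q\psi=h(u-Q^nu)$. Differentiating this identity gives
$$
r=V-QV=h(\nabla u-\nabla Q^nu)-h\,(Dg)^\top QV+\mathcal R,
$$
where
$$
\langle\mathcal R,v\rangle=\sqrt{2h}\,\Big\langle\partial_vA,\ \mathbb E\big[V(y-hg+\sqrt{2h}A\xi)\,\xi^\top\big]\Big\rangle .
$$
By (A1), $\|\mathcal R\|\le\kappa\sqrt h\,a_1(h)\le\sqrt{2mh}\,\alpha$. The first term of $r$ has norm at most $h\lambda B$. The second has norm at most $hMB$, and its scalar product with $QV$ is nonpositive by (A3). Since $\tau\le Mh$, we obtain
$$
\beta\le3hMB+\sqrt{2mh}\,\alpha,\qquad\langle QV,r\rangle_\nu\le hmB^2+\sqrt{2mh}\,\alpha B .
$$
Put $\bar m=m+\eta M$. Insert these two bounds in (13), and use $mh\le Mh\le\eta$:
$$
\alpha^2\lesssim h\bar mB^2+\sqrt{mh}\,\alpha B+\eta\,\alpha^2 .
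$$
For small $c$, the last term is absorbed by the left side. It follows that
$$
\alpha\lesssim\sqrt{h\bar m}\,B,\qquad\beta\lesssim hMB.\tag{17}
$$

**4. Upper bound.** By (14), the Cauchy–Schwarz inequality in $t$, (12) and (17),
$$
h\,|\nu Q^n(u)-\nu(u)|=|\nu(Q\psi-\psi)|\lesssim\sqrt S\,\big(Mh^{3/2}\alpha+\kappa h\beta\big)\lesssim h^2M\sqrt{\bar mS}\,B .
$$
The last expression does not depend on $n$. As $n\to\infty$, $\nu Q^n\to\nu_h$ in $W_2$. Since $u$ is continuous with at most quadratic growth, $\nu Q^n(u)\to\nu_h(u)$. Therefore
$$
\tfrac12b^2\le\nu_h(u)-\nu(u)\lesssim\Lambda\,(b+\omega),\qquad\Lambda=\frac{M\sqrt{\bar m}}{\lambda}\,h\sqrt S .
$$
By (16), $\omega\le20\Lambda$. Hence $b\lesssim\Lambda$, which proves (ii).

**5. Lower bound.** This step does not use (3). Put
$$
u_0(y)=\langle g(y),y-y^*\rangle-|A(y)|^2,\qquad\Gamma=\|g\|,\qquad\Gamma'=\|g\|_{L^2(\nu_h)} .
$$
By (2), $\nu(u_0)=0$ and $\Gamma\ge\sqrt{mS}$. Testing the identity $\nu_hQ=\nu_h$ against $|y-y^*|^2$ gives $\nu_h(u_0)=h\Gamma'^2/2$.

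For any $y,y'$, conditions (A1) and (A4) give
$$
u_0(y')-u_0(y)\le|y'-y|\,\big(M|y'-y^*|+|g(y)|+\sqrt2\,\kappa|A(y)|\big).
$$
Moreover $m|y'-y^*|\le|g(y')|$ and $\sqrt2\,\kappa\sqrt S\le2\Gamma$. Integrating against an optimal coupling of $\nu$ and $\nu_h$, we find
$$
\frac h2\,\Gamma'^2\le b\Big(\frac Mm\Gamma'+3\Gamma\Big).
$$
If $Mb\ge\Gamma/2$, then $b\ge h\Gamma/2$ because $Mh\le1$. Otherwise $\Gamma'\ge\Gamma-Mb\ge\Gamma/2$, and the last display gives
$$
b\ge\frac{mh\Gamma'}{14M}\ge\frac{mh\Gamma}{28M}.
$$
In both cases, (i) follows from $\Gamma\ge\sqrt{mS}$. ∎

## Conclusion

For small steps, the multiplicative noise in HRLMC costs nothing in the order of the bias, which is $h\sqrt S$ as in the Euclidean case. In total variation, the scheme reaches any prescribed accuracy under ordinary self-concordance, with affine-invariant bounds.

We have not decided whether the bias is $O(h\sqrt S)$ for all steps below a threshold that depends only on $m$, $M$ and $\kappa$. This is true for product problems. A proof in general would remove the additive term $p$ from the iteration complexity.

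## References

- K. Ahn and S. Chewi (2021). Efficient constrained sampling via the mirror-Langevin algorithm. *NeurIPS*. arXiv:2010.16212.
- A. Alfonsi, B. Jourdain and A. Kohatsu-Higa (2015). Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme. *Electron. J. Probab.* 20.
- K. Bołbotowski and G. Bouchitté (2025). Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\mathbb R^d)$. arXiv:2511.00232.
- F. Chen, S. Chewi, A. Rakhlin and M. S. Zhang (2026). Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022.
- S. Chewi, T. Le Gouic, C. Lu, T. Maunu, P. Rigollet and A. Stromme (2020). Exponential ergodicity of mirror-Langevin diffusions. *NeurIPS*. arXiv:2005.09669.
- Q. Jiang (2021). Mirror Langevin Monte Carlo: the case under isoperimetry. *NeurIPS*.
- R. Li, M. Tao, S. S. Vempala and A. Wibisono (2022). The mirror Langevin algorithm converges with vanishing bias. *ALT*. arXiv:2109.12077.
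- J. C. Mattingly, A. M. Stuart and M. V. Tretyakov (2010). Convergence of numerical time-averaging and stationary measures via Poisson equations. *SIAM J. Numer. Anal.* 48.
- G. Pagès and F. Panloup (2023). Unadjusted Langevin algorithm with multiplicative noise: total variation and Wasserstein bounds. *Ann. Appl. Probab.* 33.
- F. Pedrotti and P. A. Whalley (2026). Wasserstein mixing time of the unadjusted Langevin algorithm. arXiv:2608.02430.
- V. Srinivasan, A. Wibisono and A. Wilson (2024). Fast sampling from constrained spaces using the Metropolis-adjusted mirror Langevin algorithm. *COLT*. arXiv:2312.08823.
- C. Villani (2003). *Topics in Optimal Transportation*. American Mathematical Society.
- Y. Xin and Z. Zhang (2026). Near-linear accuracy bounds for Moreau–Yosida unadjusted Langevin sampling. arXiv:2609.40193.
- K. S. Zhang, G. Peyré, J. Fadili and M. Pereyra (2020). Wasserstein control of mirror Langevin Monte Carlo. *COLT*. arXiv:2002.04363.

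## Appendix A. Proofs of Lemmas 2.1 and 3.1

Fix a smooth nonincreasing function $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Identities (6) and (7) do not depend on (B1) or (B2), so they are available here.

*Proof of Lemma 2.1.* At a given point, choose an orthonormal basis in which $A=\operatorname{diag}(1/s_1,\dots,1/s_p)$. From (6) and $\partial_kH=(\partial_kA)A+A\,\partial_kA$, we get
$$
\partial_kA_{ij}=\frac{s_k}{s_i+s_j}\,T_{ijk}.
$$
By Nesbitt's inequality, the three cyclic permutations of $s_k/(s_i+s_j)$ have mean at least $1/2$. Their squares thus have mean at least $1/4$. Since $T$ is symmetric, (A1) gives
$$
\tfrac14|T|^2\le\sum_k|\partial_kA|^2\le p\kappa^2/2,
$$
so $\gamma\le\kappa\sqrt{2p}$.

By (6), the symmetric matrix $G$ is similar to $Dg$. Each of its eigenvalues therefore equals $\langle v,Dg\,v\rangle$ for some real unit vector $v$, and lies in $[m,M]$ by (A3) and (A4). The map $y\mapsto y-(m/M^2)g(y)$ is a strict contraction, and its fixed point is $y^*$.

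Suppose now that $\lambda>0$. Apply (7) with $F=y-y^*$ and $v_\ell=\zeta(|y-y^*|^2/\ell)$:
$$
\int v_\ell\,\big(|A|^2-\langle g,y-y^*\rangle\big)\,d\nu=-\int\langle A\nabla v_\ell,AF\rangle\,d\nu\ge0.\tag{18}
$$
The sign holds because $\nabla v_\ell$ is a nonpositive multiple of $F$. With $d_\ell^2=\int v_\ell|y-y^*|^2d\nu$, conditions (A1) and (A3) then give
$$
\sqrt m\,d_\ell\le|A(y^*)|+\kappa d_\ell/\sqrt2 .
$$
As $\kappa^2<2m$, the sequence $d_\ell$ is bounded. Hence $\nu\in\mathcal P_2$ and $S<\infty$.

The integrand on the right of (18) is $O(|A|^2)$ uniformly in $\ell$, and tends to $0$ pointwise. Dominated convergence gives the equality in (2). The inequality follows from $m|y-y^*|\le|g(y)|$. ∎

*Proof of Lemma 3.1.* Fix $x_0\in\mathcal X$ and put $\Delta(y)=\phi(x_0)+\phi^*(y)-\langle x_0,y\rangle\ge0$. This convex function has a unique minimizer, so its sublevel sets are compact.

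Let $x=\nabla\phi^*(y)\ne x_0$, $v=x_0-x$ and $q(s)=D^2\phi(x+sv)[v,v]$. Then
$$
\sigma:=|A\nabla\Delta(y)|=q(0)^{1/2},\qquad\Delta(y)=\int_0^1(1-s)q(s)\,ds .
$$
By (B1), $|q'|\le\gamma q^{3/2}$, so $q(s)\ge\sigma^2(1+\gamma\sigma s/2)^{-2}$. Integrating over $[0,1/2]$ gives $\Delta\ge\sigma^2/(4+\gamma\sigma)$. Hence
$$
\sigma\le2\sqrt\Delta+\gamma\Delta\le(1+\gamma)(1+\Delta).
$$
The functions $\zeta_\ell=\zeta(\ell^{-1}\log(1+\Delta))$ have the required properties. ∎

## Appendix B. Proof of Proposition 3.2, the discrete Bochner inequality

It is enough to treat bounded $w$. Indeed, truncating the components of $w$ preserves the bound $B$, and the truncations converge to $w$ in each $L^2(\nu Q_t)$. By (8), the quantities $a_k(t)$, $Qw$ and $r$ converge as well, and Fatou's lemma applies to the integrals.

For bounded $w$, (8) and (10) show that $\theta^k_t$, $U^k_t$ and $Z^k_t$ are bounded in $y$, locally uniformly in $t>0$. As $t\to0$, dominated convergence gives $Q_tw\to w$ in $L^2(\nu)$ and $\sum_{k\ge1}a_k(t)^2\to0$.

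Write $\hat a_k=\sqrt{k!}\,a_k$ and $\eta_t=\eta\sqrt{t/h}$. For $t\le h$ we have $\gamma\sqrt t+Mt\sqrt p\le\eta_t$. Since $|T|\le\gamma$ and $|G|\le M\sqrt p$, (10) gives
$$
\|U^k_t\|\le\frac{\eta_t\,(\hat a_{k+1}+\hat a_{k+2})}{(2t)^{(k+1)/2}},\qquad
\|Z^k_t\|\le\frac{\eta_t\,(\hat a_{k+2}+\hat a_{k+3})}{(2t)^{(k+2)/2}}.\tag{19}
$$

**1. Correlations at two times.** Let $K_k(s,t)=\langle\theta^k_s,\theta^k_t\rangle_\nu$. We claim that $K_k$ is $C^1$ on $(0,h]^2$ and that
$$
\partial_tK_k=-K_{k+1}+E_k,\tag{20}
$$
where
$$
|E_k(s,t)|\le\|U^k_s\|\,\|\theta^{k+1}_t\|+k\gamma\,\|\theta^k_s\|\,\|\theta^{k+1}_t\|+\|\theta^k_s\|\,\|Z^k_t\| .
$$
By (9),
$$
\partial_t\int\zeta_\ell\langle\theta^k_s,\theta^k_t\rangle\,d\nu
=\int\zeta_\ell\big\langle H^{\otimes k}\Theta^k_s,\operatorname{div}\Theta^{k+1}_t\big\rangle\,d\nu+\int\zeta_\ell\langle\theta^k_s,Z^k_t\rangle\,d\nu .
$$
Integrate the first term on the right by parts, using (7). The derivative can fall in three places.

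- On $\Theta^k_s$, it gives $-\int\zeta_\ell\langle\theta^{k+1}_s+U^k_s,\theta^{k+1}_t\rangle\,d\nu$, by (9).
- On each of the $k$ factors $H$, it gives $-\int\zeta_\ell\sum T_{ijl}(\theta^k_s)_{Ji}(\theta^{k+1}_t)_{Jjl}\,d\nu$, by (6). The sum is over $i,j,l$ and the $(k-1)$-tuples $J$, and its absolute value is at most $\gamma|\theta^k_s||\theta^{k+1}_t|$.
- On $\zeta_\ell$, it gives a term that tends to $0$, by Lemma 3.1.

Integrate in $t$ and let $\ell\to\infty$ by dominated convergence. The resulting derivative is continuous in $(s,t)$, and $K_k$ is symmetric, so the claim follows.

By (19) and $\gamma\le\eta/\sqrt h$,
$$
|E_k(s,t)|\le\frac{\eta}{\sqrt h}\cdot\frac{(k\hat a_k+\hat a_{k+1}+\hat a_{k+2})(s)\,\hat a_{k+1}(t)+\hat a_k(s)\,(\hat a_{k+2}+\hat a_{k+3})(t)}{(2s)^{k/2}(2t)^{(k+1)/2}}.\tag{21}
$$
Since $a_k(t)^2=(2t)^kK_k(t,t)/k!$, equation (20) gives
$$
t\,(a_k^2)'=k\,a_k^2-(k+1)\,a_{k+1}^2+\epsilon_k,\qquad\epsilon_k=\frac{(2t)^{k+1}}{k!}E_k(t,t).\tag{22}
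$$
From (21), the errors satisfy
$$
|\epsilon_k|\lesssim\eta_t\,k^{3/2}\sum_{i=k}^{k+3}a_i^2\quad(k\ge1),\qquad
|\epsilon_0|\lesssim\eta_t\big(a_1^2+a_2^2+a_0(a_2+a_3)\big).\tag{23}
$$

**2. Control of the higher coefficients.** For $j\in\{1,2\}$, put
$$
\Phi_j=\sum_{k\ge j}2^{-k}a_k^2,\qquad N_j^2=\sum_{k\ge j}k2^{-k}a_k^2,\qquad\mathcal J_j=\int_0^hN_j^2\,\frac{dt}t .
$$
Multiply (22) by $2^{-k}$ and sum over $k\ge j$. The series converge uniformly because $a_k\le B$. Since $j2^{1-j}=1$, we obtain, for a universal constant $C_1\ge1$,
$$
t\,\Phi_j'+N_j^2\le a_j^2+C_1\eta_t\sum_{k\ge j}k^{3/2}2^{-k}a_k^2 .
$$
The terms with $k\le(2C_1\eta)^{-2}$ contribute at most $N_j^2/2$. For the other terms, $k^{3/2}2^{-k}\lesssim e^{-k/2}\le\tau^2$, where we take $c_1=1/(16C_1^2)$. By (8),
$$
t\,\Phi_j'+\tfrac12N_j^2\le a_j^2+C\eta_t\,\tau^2B^2 .
$$
Integrate this against $dt/t$ on $(0,h/2]$, using $\Phi_j(0+)=0$ and $\int_0^h\eta_t\,dt/t=2\eta$. On $[h/2,h]$, use $a_j^2\le4\Phi_j$ and Gronwall's lemma. Together these give
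$$
\Phi_j(h)+\mathcal J_j\lesssim\int_0^{h/2}a_j^2\,\frac{dt}t+\tau^2B^2.\tag{24}
$$

We also introduce
$$
X=\int_0^h(t/h)^{1/4}N_2\,\frac{dt}t .
$$
It is finite because $N_2\le B$. By the Cauchy–Schwarz inequality, $X^2\le2\mathcal J_2$.

**3. The Bochner formula.** For a compactly supported $C^1$ vector field $F$,
$$
\int(\operatorname{div}F)^2d\nu=\int\Big(\operatorname{Tr}\big[(A\,DF\,A)^2\big]+D^2f[F,F]\Big)d\nu.\tag{25}
$$
This classical identity is checked in the variable $x$, where the Jacobian of $F$ is $DF\,H$. For smooth $F$, it follows from $\partial_{x_i}\operatorname{div}F=\operatorname{div}\partial_{x_i}F-(D^2f\,F)_i$ and two integrations by parts. The general case follows by approximation in $C^1$.

Apply (25) to $\zeta_\ell F$, drop the nonnegative term involving $D^2f$, and let $\ell\to\infty$. We obtain
$$
\int\operatorname{Tr}\big[(A\,DF\,A)^2\big]d\nu\le\|\operatorname{div}F\|^2
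$$
for every $C^1$ field $F$ such that $AF$, $A\,DF\,A$ and $\operatorname{div}F$ are bounded.

Fix $t_0\in(0,h)$ and take $F=\int_{t_0}^h\Theta^1_t\,dt$, for each component of $w$. By (9),
$$
\operatorname{div}F=Qw-Q_{t_0}w-\int_{t_0}^hZ^0_t\,dt,\qquad A\,DF\,A=\Psi+\mathcal U,
$$
where $\Psi=\int_{t_0}^h\theta^2_t\,dt$ and $\mathcal U=\int_{t_0}^hU^1_t\,dt$. These fields are bounded, and so is $AF$.

The matrix $\Psi$ is symmetric, so $\operatorname{Tr}[(\Psi+\mathcal U)^2]\ge\frac12|\Psi|^2-3|\mathcal U|^2$. By (19), $\int_0^h(\|U^1_t\|+\|Z^0_t\|)\,dt\lesssim\eta X$. Therefore
$$
\iint_{[t_0,h]^2}K_2(s,t)\,ds\,dt=\|\Psi\|^2\lesssim\|Qw-Q_{t_0}w\|^2+\eta^2X^2.\tag{26}
$$

**4. Reduction to the diagonal.** By (20) and symmetry, the term $K_3$ cancels in
$$
(\partial_t-\partial_s)K_2(s,t)=E_2(s,t)-E_2(t,s).
$$
For $s\le t$, (21) then gives
$$
s\,\big|(\partial_t-\partial_s)K_2(s,t)\big|\lesssim\eta\sqrt{\frac sh}\;\frac{N_2(s)N_2(t)}{st}\le\eta\Big(\frac{st}{h^2}\Big)^{1/4}\frac{N_2(s)N_2(t)}{st}.\tag{27}
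$$
Substitute $s=\sigma-v$ and $t=\sigma+v$, and put $d(\sigma)=\min\{\sigma-t_0,h-\sigma\}$. By symmetry and integration by parts in $v$, the double integral in (26) equals
$$
4\int_{t_0}^hd(\sigma)K_2(\sigma,\sigma)\,d\sigma+4\int_{t_0}^h\!\int_0^{d(\sigma)}\big(d(\sigma)-v\big)\,\big[(\partial_t-\partial_s)K_2\big](\sigma-v,\sigma+v)\,dv\,d\sigma .
$$
Since $d(\sigma)-v\le\sigma-v=s$, (27) bounds the absolute value of the second term by $C\eta X^2$. In the first term, $K_2(\sigma,\sigma)=a_2(\sigma)^2/(2\sigma^2)$. Letting $t_0\to0$ by monotone convergence gives
$$
\int_0^{h/2}a_2^2\,\frac{dt}t\lesssim\|r\|^2+\eta X^2 .
$$
With (24), this yields $\mathcal J_2\lesssim\beta^2+\eta X^2$, so $\mathcal J_2$ is finite. Because $X^2\le2\mathcal J_2$, the last term can be absorbed when $\eta_0$ is small. Hence $\mathcal J_2\lesssim\beta^2$, which proves (12).

**5. The first coefficient.** Let $\bar a=\sup_{t\le h}a_0(t)$, which is at most $B$. Integrate (22) for $k=0$ against $dt/t$, using (23) and (12). For small $\eta_0$ and every $s\le h$,
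$$
a_0(s)^2+\frac12\int_0^sa_1^2\,\frac{dt}t\le\|w\|^2+C\eta\beta\,(\bar a+\beta).
$$
Taking the supremum over $s$ shows that $\bar a\lesssim\|w\|+\beta$. Now take $s=h$, and note that
$$
\|w\|^2-a_0(h)^2=2\langle Qw,r\rangle_\nu+\|r\|^2 .
$$
This bounds the integral in (13). The bound on $a_1(h)^2\le2\Phi_1(h)$ follows from (24) with $j=1$. ∎

## Appendix C. Proof of Theorem 2.3

We work in the dual variable, which changes neither total variation nor $\chi^2$, and keep the notation $\mu_n$ for the transported laws. It suffices to bound $|\mu_0(Q^nu)-\nu(u)|$ for continuous $u:\mathbb R^p\to[0,1]$. The kernel $Q$ preserves this class of functions.

**1. The chain started at $\nu$.** For bounded continuous $w$, (11), Lemma 3.1, (19) and (12) give
$$
|\nu(Qw-w)|\le\int_0^h\|Z^0_t\|\,dt\lesssim\eta\beta.\tag{28}
$$
Take $w=\sum_{j<n}Q^ju$. Then $r=u-Q^nu$ has norm at most $1$, and we may take $B=n$. Thus
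$$
|\nu(Q^nu)-\nu(u)|\lesssim\eta\,(1+n\tau).\tag{29}
$$

**2. Comparison with the flow.** Let $(P_t)$ be the self-adjoint semigroup on $L^2(\nu)$ associated with the closure of the form $\|A\nabla v\|^2$, $v\in C^1_c$. Put $P=P_h$. By Lemma 3.1, the form domain contains every bounded $C^1$ function $v$ with $A\nabla v$ bounded. In particular, it contains the constants, and it contains $Q_tw$ for $t>0$ and bounded continuous $w$.

By (B3), the spectral theorem and $mh\le1$,
$$
\tfrac{mh}2\,I\preceq I-P\preceq I\quad\text{on functions of mean zero.}\tag{30}
$$
Identity (11) extends to all $v$ in the form domain, and $\theta^1_t=A\nabla Q_tw-U^0_t$ by (9). For $v\in L^2(\nu)$ and $0<t<h$, it follows that
$$
\frac d{dt}\langle P_{h-t}v,Q_tw\rangle_\nu=\langle A\nabla P_{h-t}v,U^0_t\rangle_\nu+\langle P_{h-t}v,Z^0_t\rangle_\nu .
$$
Integrating, and using $\int_0^h\|A\nabla P_sv\|^2ds\le\|v\|^2/2$, we get
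$$
\|Qw-Pw\|\le\Big(\int_0^h\|U^0_t\|^2dt\Big)^{1/2}+\int_0^h\|Z^0_t\|\,dt .
$$
By (10) and $\|G\|_2\le M$, we have $\|U^0_t\|\le\gamma a_2+M\sqrt t\,a_1$. The right side of (13) is $\lesssim\beta(\|w\|+\beta)$. Proposition 3.2 and (28) therefore give
$$
\|Qw-Pw\|\lesssim\eta\beta+Mh\sqrt{\beta\,(\|w\|+\beta)}.\tag{31}
$$

**3. Decay of the variance.** Take $w=Q^ju-\nu(Q^ju)$, with $B=1$. Put $z=w-Pw$ and $z'=Qw-Pw$. Then $\beta\le\|z\|+\|z'\|+\tau$, and $\|w\|\le2\|z\|/(mh)$ by (30). So (31) gives
$$
\|z'\|\lesssim\big(\eta+M\sqrt{h/m}\big)\big(\|z\|+\|z'\|+\tau\big).
$$
For small $c$, this implies $\|z'\|\le(\|z\|+\tau)/4$.

Let $\mathcal E(v)=\langle v,(I-P)v\rangle_\nu$, which is unchanged when a constant is added to $v$. Since $Qw=w+z'-z$,
$$
\mathcal E(Qw)\le\mathcal E(w)+2\langle z,z'-z\rangle_\nu+\|z'-z\|^2=\mathcal E(w)-\|z\|^2+\|z'\|^2 .
$$
By (30), $\|z\|^2\ge\frac{mh}2\mathcal E(w)$. Hence
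$$
\mathcal E(Q^{j+1}u)\le\big(1-\tfrac{mh}4\big)\mathcal E(Q^ju)+\tau^2 .
$$
Iterating from $\mathcal E(u)\le1$ and using (30) again,
$$
\operatorname{Var}_\nu(Q^nu)\le\frac2{mh}\Big(e^{-mhn/4}+\frac{4\tau^2}{mh}\Big).
$$
Finally, $|\mu_0(Q^nu)-\nu(Q^nu)|^2\le\chi^2(\mu_0|\nu)\operatorname{Var}_\nu(Q^nu)$. Together with (29), this proves (5). ∎
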